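\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\titleformat{\section}{\centering\bfseries\large}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Dcal}{\mathcal{D}}
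\newcommand{\Ghat}{\widehat{G}}
\newcommand{\phat}{\widehat{\phi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Theta correspondence for $\SL_n$ and diagonal restrictions from a single totally real field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the image of the geometric theta lift from the homology in degree $n-1$ of a congruence subgroup of $\SL_n(\Z)$ to modular forms of weight $n$ for $\Gamma_1(N)$, for all $n\geq 2$ and $N\geq 1$. For $n=2$ this replaces an inclusion of Branchereau by an equality. For $n\geq 3$ the image contains every cusp form. We also show that the image is spanned by the diagonal restrictions of the weight one Hilbert-Eisenstein series attached to any single totally real field of degree $n$.
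\end{abstract}

\tableofcontents

\section{Introduction}

Fix integers $n\geq 2$ and $N\geq 1$. We write $M_n(\Gamma_1(N))$ and $S_n(\Gamma_1(N))$ for the spaces of modular forms and cusp forms of weight $n$. The variable in the upper half-plane $\HH$ is $\tau$, its imaginary part is $y$, and $e(\alpha)=e^{2i\pi\alpha}$. For $j\in\Z/N\Z$, consider the Eisenstein series
\[
G_j^{(n)}(\tau)\coloneqq\sideset{}{^\prime}\sum_{m,l\in\Z}\frac{e(-jl/N)}{(mN\tau+l)^n},\qquad
\Ghat_j^{(n)}(\tau)\coloneqq\sideset{}{^\prime}\sum_{\substack{m,l\in\Z\\ m\equiv j \bmod N}}\frac{1}{(m\tau+l)^n},
\]
summed by Hecke's method when $n=2$. Let $\Hcal^{(n)}$ be the space of holomorphic functions in the span of the $G^{(n)}_j$ with $j\in\Z/N\Z$ and the $\Ghat^{(n)}_j$ with $j\in(\Z/N\Z)^\times$.

Let $S_{n,\rk=0}(\Gamma_1(N))$ be the span of the forms $g(d\tau)$, where $g$ is a newform of weight $n$ and level $N_g$ with $L(g,n-1)\neq0$, and $dN_g$ divides $N$. The condition on $L(g,n-1)$ is automatic for $n\geq4$, where the Euler product converges absolutely, and for $n=3$ by the theorem of Jacquet-Shalika \cite{JS76}. Hence
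\[
S_{n,\rk=0}(\Gamma_1(N))=S_n(\Gamma_1(N))\qquad\text{for } n\geq3.
\]

\subsection{The image of the theta lift}
Let $\Gamma\subseteq\SL_n(\Z)$ be the stabilizer of the first basis vector $e_1$ modulo $N$, and let $Y_\Gamma\coloneqq\Gamma\backslash\SL_n(\R)/\mathrm{SO}(n)$. For $n=2$ this is the modular curve $Y_1(N)$. Building on the work of Kudla-Millson and of Bergeron-Charollois-Garcia \cite{BCG20}, Branchereau \cite{Br24} constructed a theta lift
\begin{equation}\label{lift}
\Ecal\colon H_{n-1}(Y_\Gamma;\C)\longrightarrow M_n(\Gamma_1(N)).
\end{equation}
We recall its definition in Section \ref{sec:lift}. In \cite{Br26} he studies the case $n=2$, $N\geq4$. He shows that $\im(\Ecal)$ contains $\Hcal^{(2)}$ and the newforms of level $N$ with $L(g,1)\neq0$, and that it lies in the span of $\Hcal^{(2)}$ and of the products of two Eisenstein series of weight one. He determines the image when $N$ is prime. Our first result determines it in every rank and every level.

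\begin{thm}\label{thm:image}
For all $n\geq2$ and $N\geq1$ we have
\[
\im(\Ecal)=\Hcal^{(n)}\oplus S_{n,\rk=0}(\Gamma_1(N)).
\]
\end{thm}

\subsection{Evaluation on the tori of one field}
Let $F$ be a totally real field of degree $n$, embedded in $\R^n$ by its real places, and let $\Nm(w)=w_1\cdots w_n$ for $w\in\C^n$. A \emph{marked lattice} in $F$ is a pair $(\Lambda,v)$, where $\Lambda\subset F$ is a lattice of rank $n$ and $v\in\Lambda/N\Lambda$ has order $N$. Let $U_{\Lambda,v}$ be the group of totally positive units that preserve this pair. By analytic continuation we define
\[
E_{\Lambda,v}(\tau)\coloneqq\lim_{s\to0}\ \sideset{}{^\prime}\sum_{(m,l)\in((v+N\Lambda)\times\Lambda)/U_{\Lambda,v}}\frac{y^{ns}}{\Nm(m\tau+l)\,\vert\Nm(m\tau+l)\vert^{2s}}.
\]
This is the diagonal restriction of a Hilbert-Eisenstein series of parallel weight one. Up to a nonzero constant, it is the image under $\Ecal$ of a compact torus $\Zcal_{\Lambda,v}$ in $Y_\Gamma$.

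For $n=2$ these restrictions span $\im(\Ecal)$ when $F$ runs over all real quadratic fields \cite[Theorem~1.3]{Br26}. The proof uses that closed geodesics generate the first homology, and does not extend to higher rank. We show that the statement holds in every rank, and that the field need not vary.

\begin{thm}\label{thm:field}
Let $F$ be any totally real field of degree $n\geq2$, and let $N\geq1$. Then
\[
\Span_\C\{E_{\Lambda,v}\ \vert\ (\Lambda,v)\text{ a marked lattice in }F\}=\Hcal^{(n)}\oplus S_{n,\rk=0}(\Gamma_1(N)).
\]
\end{thm}

\begin{cor}\label{cor:intro}
Let $F$ be a totally real field of degree $n\geq3$.
\begin{enumerate}
\item Every form in $S_n(\Gamma_1(N))$ is a linear combination of the $E_{\Lambda,v}$ with $\Lambda\subset F$. If $N$ is $1$ or a prime, so is every form in $M_n(\Gamma_1(N))$.
\item The adjoint lift $S_n(\Gamma_1(N))\to H^{n-1}(Y_\Gamma;\C)$ is injective, and every nonzero class in its image has a nonzero period over a torus attached to $F$.
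\end{enumerate}
\end{cor}

\subsection{Degenerating tori}
Most of the paper concerns the case $n\geq3$. We fix a lattice $\Lambda_0\subset F$ and a sublattice $L$ of rank $1$ or $2$, and study the tori attached to
\[
\Lambda_c=L+c\Lambda_0,\qquad c\to\infty.
\]
Such a torus goes far into the cusp determined by $L$. We choose $c$ so that the torus has volume $c^{o(1)}$, and prove that the rest of the torus is then negligible. When $L$ has rank $1$, suitable multiples of $E_{\Lambda_c,v}$ converge to $\Ghat_j^{(n)}$, and the dual lattices give $G_j^{(n)}$. These limits play the role of the modular caps in \cite[Theorem~1.4]{Br26}. When $L$ has rank $2$, the inner product with an eigenform $f$ converges to an $L$-value times a divided difference of the Eichler integral of $f$, and this cannot vanish for all $L$. For $n=4$ the limit has a second term, which we remove by varying $\Lambda_0$.

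\subsection{Relation to other works}
Borisov and Gunnells showed that, modulo Eisenstein series, their toric modular forms give the cusp forms of rank zero in weight $2$ \cite{BG01} and all cusp forms in higher weight \cite{BG03}. These forms are built from products of weight one Eisenstein series, which are the periods of $\Ecal$ over split tori \cite{Br24}. Theorem \ref{thm:field} is the counterpart of their results with a field in place of $\Q^n$.

The question of spanning modular forms by diagonal restrictions goes back to Yang \cite{Ya05}. In weight $2$, with varying fields, it was studied by Li \cite{Li17}; see also \cite{DPV21,Br24}. Yang and Li use a different family of Eisenstein series. Our lattices belong to arbitrary orders of $F$, and we make no claim about Yang's conjecture in its original form. Divided differences like ours appear in the inner product formula of Bogo-Li \cite[Section~3]{BL22}, for Eisenstein series of even weight.

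The use of moduli modulo which the units have small image is taken from Rohrlich \cite{Ro89}, and Lemma \ref{lem:chevalley} is a variant of a theorem of Chevalley \cite{Ch51}. For $n=2$, the passage from Theorem \ref{thm:image} to Theorem \ref{thm:field} is a question about the closed geodesics of one field, which Ash and Yasaki \cite{AY21} answered for cuspidal homology under GRH. To keep this case unconditional we include a short argument, which combines their strategy with a device of Morgan-Rapinchuk-Sury \cite{MRS18}.

\section{Preliminaries on modular forms and theta series}

\subsection{Constant terms}
For $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\Z)$ let $N_\gamma\coloneqq\gcd(c,N)$, and let $a_0(f\vert\gamma)$ be the constant term of $f\vert_n\gamma$.

\begin{lem}\label{lem:cusps}
A form $f\in M_n(\Gamma_1(N))$ lies in $\Hcal^{(n)}\oplus S_n(\Gamma_1(N))$ if and only if
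\begin{equation}\label{cuspcondition}
a_0(f\vert\gamma)=a_0(f\vert\gamma')\quad\text{whenever } N_\gamma=N_{\gamma'}>1 \text{ and } d\equiv d' \bmod N_\gamma .
\end{equation}
\end{lem}

\begin{proof}
For a function $\psi$ on $(\Z/N\Z)^2$, the series $\sum'\psi(m,l)(m\tau+l)^{-n}$ has constant term $\sum_{l\neq0}\psi(-cl,al)l^{-n}$ at $\gamma$. It is holomorphic, except that for $n=2$ there is an additional term equal to $-\pi/y$ times the mean of $\psi$; see \cite[Chapter~4]{DS05}. With $\beta(x)\coloneqq\sum_{k\neq0}e(-kx)k^{-n}$ we get
\begin{equation}\label{constantterms}
a_0(G^{(n)}_j\vert\gamma)=\Big(\frac{N_\gamma}{N}\Big)^n\beta\Big(\frac{ja}{N_\gamma}\Big),\qquad
a_0(\Ghat^{(n)}_j\vert\gamma)=\sum_{\substack{l\neq0\\ cl\equiv-j \bmod N}}l^{-n}.
\end{equation}
The second sum is empty if $j$ is a unit and $N_\gamma>1$. Since $ad\equiv1\bmod N_\gamma$, the elements of $\Hcal^{(n)}$ satisfy \eqref{cuspcondition}.

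Conversely, suppose that $f$ satisfies \eqref{cuspcondition}. For $N_\gamma>1$ we can write $a_0(f\vert\gamma)=(N_\gamma/N)^nh(a/N_\gamma)$, where $h$ is a function of parity $(-1)^n$ on $\frac1N\Z/\Z$. M\"obius inversion gives
\[
\sum_{k\geq1}\mu(k)k^{-n}\beta(kjx)=e(-jx)+(-1)^ne(jx).
\]
Hence a linear combination of the $G_j^{(n)}$ has the same constant terms as $f$ for $N_\gamma>1$. For $N_\gamma=1$, a constant term is a function of $c\in(\Z/N\Z)^\times$ of parity $(-1)^n$. If $j$ is a unit, the constant terms of $\sum_{(k,N)=1}\mu(k)k^{-n}\Ghat^{(n)}_{j/k}$ are $\mathbf 1_{c\equiv-j}+(-1)^n\mathbf 1_{c\equiv j}$. So a combination $G$ of the two families has the same constant terms as $f$ for all $\gamma$.

It remains to see that $G$ is holomorphic when $n=2$. The trace of $G-f$ to $\SL_2(\Z)$ is a multiple of the nonholomorphic Eisenstein series of weight $2$. Its constant term is zero, so its term in $1/y$ is zero, and the same then holds for $G$.
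\end{proof}

\begin{rmk}
The space $\Hcal^{(2)}$ is spanned by the $G^{(2)}_j$ with $j\neq0$ and the $G_0^{(2)}-\Ghat^{(2)}_j$ with $j$ a unit. This is the description given at the end of \cite[Section~4.3]{Br26}. The introduction of that paper allows all $j\neq 0$ in the second family, but the restriction to units is needed. For $N=10$, the form $G_0^{(2)}-\Ghat_2^{(2)}$ has different constant terms at $\begin{psmallmatrix}1&0\\2&1\end{psmallmatrix}$ and $\begin{psmallmatrix}1&0\\4&1\end{psmallmatrix}$ by \eqref{constantterms}, so it is not in $\im(\Ecal)$.
\end{rmk}

\subsection{The Borisov-Gunnells operator}
Let $\Delta_k$ be the set of integral matrices of determinant $k$ with first column congruent to $e_1$ modulo $N$, and $T_k$ the corresponding Hecke operator on $S_n(\Gamma_1(N))$. For $D>0$ put $\mathsf T(D)\coloneqq\sum_{k\geq1}e^{-2\pi kD}T_k$. Since $a_j(T_kh)=a_k(T_jh)$, the $j$-th Fourier coefficient of $\mathsf T(D)h$ is $(T_jh)(iD)$. Thus $\mathsf T(D)$ is rapidly decreasing at $0$ and $\infty$, and we can define
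\begin{equation}\label{rho}
\rho\coloneqq\frac{(2\pi)^{n-1}}{(n-2)!}\int_0^\infty\mathsf T(D)D^{n-1}\frac{dD}{D},\qquad\text{so that}\quad \rho h=\sum_{j\geq1}L(T_jh,n-1)e(j\tau).
\end{equation}
For $n=2$ this is, up to a constant, the operator of \cite[Section~4]{BG01}, where the next statement is suggested in Remark~4.6.

\begin{lem}\label{lem:rho}
The image of $\rho$ is $S_{n,\rk=0}(\Gamma_1(N))$.
\end{lem}

\begin{proof}
For a newform $g$, let $V_g$ be the span of the $g(d\tau)$ with $dN_g\mid N$. The space of cusp forms is the direct sum of the $V_g$, and these are stable under all $T_k$. If $L(g,n-1)=0$, then $L(h,n-1)=0$ for all $h\in V_g$, and $\rho$ vanishes on $V_g$.

Conversely, suppose that $\rho$ is not injective on $V_g$. Its kernel contains a normalized eigenform $h$ of all the $T_k$, and $L(h,n-1)=0$. Removing the Euler factors at $N$ gives
\[
L(h,s)\prod_{p\mid N}(1-a_p(h)p^{-s})=L(g,s)\prod_{p\mid N}L_p(g,s)^{-1}.
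\]
The reciprocal roots of $L_p(g,s)^{-1}$, as a polynomial in $p^{-s}$, have modulus at most $p^{(n-1)/2}$. So the last product is nonzero at $s=n-1$, and $L(g,n-1)=0$.
\end{proof}

\subsection{Theta series}
By a \emph{lattice} we mean a discrete subgroup $M\subset\R^n$ of any rank $r$. We denote by $\vert M\vert$ its covolume, by $M^\ast$ its dual in $M\otimes\R$, and by $\lambda_1(M)\leq\dots\leq\lambda_r(M)$ its successive minima. A \emph{plane} of $M$ is a primitive sublattice of rank $2$.

A \emph{test function} on $M$ is a function $\phi\colon(M/NM)^2\to\C$ with $\vert\phi\vert\leq1$ that is invariant under $(m,l)\mapsto(m,l)\gamma$ for $\gamma\in\Gamma_1(N)$. We restrict test functions to sublattices and transport them along linear maps without changing the notation. For a homogeneous polynomial $Q$ of degree $n$, set
\[
\theta_Q(M,\phi)(\tau)\coloneqq y^{-n}\sum_{m,l\in M}\phi(m,l)\,Q(\overline{\omega})\,e^{-\pi\vert\omega\vert^2/y},\qquad \omega=m\tau+l\in\C^n .
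\]
We omit $Q$ when $Q=\Nm$, and $\phi$ when it is understood. The slash operator of weight $n$ by $\gamma\in\SL_2(\Z)$ replaces $\phi$ by $\phi(dm-cl,al-bm)$. So $\theta_Q(M,\phi)$ has weight $n$ for $\Gamma_1(N)$.

As a function of $(m,l)$, the Gaussian $Q(\overline\omega)e^{-\pi\vert\omega\vert^2/y}$ is its own Fourier transform for the kernel $e(m\cdot l'-l\cdot m')$. Indeed, in orthonormal coordinates this reduces to
\[
\int_\C\overline w^{\,k}e^{-\pi\vert w\vert^2}e\big(\im(w\overline{w'})\big)\,dw=\overline{w'}^{\,k}e^{-\pi\vert w'\vert^2}.
\]
Poisson summation therefore gives
\begin{equation}\label{poisson}
\theta_Q(M,\phi)=\vert M\vert^{-2}\,\theta_Q(N^{-1}M^\ast,\phat),
\end{equation}
where $\phat(m',l')\coloneqq N^{-2r}\sum_{m,l\in M/NM}\phi(m,l)e(l\cdot m'-m\cdot l')$ is a test function on $N^{-1}M^\ast$. The formula does not use the invariance of $\phi$. The zero vector contributes to neither side, so $\theta_Q(tM,\phi)$ is rapidly decreasing as $t\to0$ and as $t\to\infty$. Moreover, for every $s$ the integral $\int_0^\infty\vert\theta_Q(tM,\phi)\vert t^s\,dt$ grows at most polynomially at each cusp.

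Our main example is the indicator function $\phi_v$ of the condition $m\equiv v\bmod NM$. For it we have
\begin{equation}\label{phihat}
\phat_v(m',l')=N^{-r}e(-v\cdot l')\,\mathbf 1_{m'\in M^\ast}.
\end{equation}

\section{Theta lift}\label{sec:lift}

\subsection{The differential form}
Let $X$ be the cone of positive definite symmetric $n\times n$ matrices $H$, on which $\gamma\in\SL_n(\R)$ acts by $H\mapsto\gamma^{-T}H\gamma^{-1}$. Let $\mathrm{pr}\colon X\to S\coloneqq X/\R_{>0}$ be the projection, so that $Y_\Gamma=\Gamma\backslash S$. Define
\[
\Psi\coloneqq\sum_{\substack{m,l\in\Z^n\\ m\equiv e_1\bmod N}}e^{-\pi\,\omega\cdot\xi}\,d\xi_1\wedge\dots\wedge d\xi_n\in\Omega^n(X),\qquad \omega=m\tau+l,\quad\xi=\frac{H\overline\omega}{y}.
\]
This form is $\Gamma$-invariant. Its coefficients are theta series $\theta_Q$, so it has weight $n$ in $\tau$. By Poisson summation it is rapidly decreasing, with its derivatives, at both ends of each fiber of $\mathrm{pr}$. Integration along the fibers gives
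\[
\Ecal\coloneqq\mathrm{pr}_\ast\Psi\in\Omega^{n-1}(S)^\Gamma\otimes C^\infty(\HH),
\]
and the lift \eqref{lift} sends a cycle $\Zcal$ to $\int_\Zcal\Ecal$.

\begin{rmk}
Write $H^{-1}=gg^T$ and $w=g^{-1}\omega$, and let $\lambda$ be the symmetric part of $g^{-1}dg$. The summand of $\Psi$ is then
\[
(-2/y)^n\det(g)^{-1}e^{-\pi\vert w\vert^2/y}\,(\lambda\overline w)_1\wedge\dots\wedge(\lambda\overline w)_n .
\]
Up to a nonzero constant, this is the Fourier transform in the second variable of the Schwartz form of \cite[Proposition~3.4]{Br24}; compare \cite[Sections~3.6, 3.11 and~4.4]{Br26}. So $\Ecal$ is a nonzero multiple of the form used there. Its modularity and its torus periods are known from \cite{Br24}. We rederive them in the present model.
\end{rmk}

\begin{prop}\label{prop:upper}
The form $\Ecal$ is closed, and its periods lie in $\Hcal^{(n)}\oplus S_n(\Gamma_1(N))$.
\end{prop}

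\begin{proof}
Each summand of $\Psi$ is the pullback by $H\mapsto\xi$ of a holomorphic $n$-form on $\C^n$. Hence $\Psi$ and $\Ecal$ are closed. That holomorphic form depends holomorphically on $\tau$, and $\partial\xi/\partial\overline\tau=-iH\omega/2y^2$. By Cartan's formula, $\partial\Psi/\partial\overline\tau$ is the differential of the $\Gamma$-invariant form
\[
\frac{-i}{2y^2}\sum_{m,l}e^{-\pi\,\omega\cdot\xi}\sum_{j=1}^n(-1)^{j-1}(H\omega)_j\,d\xi_1\wedge\cdots\widehat{d\xi_j}\cdots\wedge d\xi_n .
\]
The summand vanishes at $\omega=0$, and its integral over $\omega\in\C^n$ is zero. For $n\geq3$ this follows by rotating $\omega$. For $n=2$ the integral is a multiple of $dH_{21}-dH_{12}=0$. So this form too is rapidly decreasing along the fibers, and $\partial\Ecal/\partial\overline\tau$ is exact on $Y_\Gamma$. The periods are thus holomorphic. They have polynomial growth at the cusps, so they lie in $M_n(\Gamma_1(N))$.

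We now verify \eqref{cuspcondition}. The form $\Psi\vert\gamma$ is the sum over the pairs with $dm-cl\equiv e_1\bmod N$. Here $m$ runs over the solutions of $dm\equiv e_1\bmod N_\gamma$, and for each such $m$ the vector $l$ runs over a coset of $(N/N_\gamma)\Z^n$. Assume that $N_\gamma>1$, so that $m\neq0$, and apply Poisson summation in $l$. The terms of frequency zero depend only on $N_\gamma$ and on $d$ modulo $N_\gamma$. At the point $t^2H$, with $H$ in a compact set, a term of frequency $k\neq0$ is bounded by a polynomial in $y,t^{\pm1},\vert m\vert,\vert k\vert$ times
\[
\exp\big(-\varepsilon y(t^2\vert m\vert^2+t^{-2}\vert k\vert^2)\big)
\]
for some $\varepsilon>0$. After summing over $m,k\neq0$ and integrating over $t$, these terms tend to zero as $y\to\infty$. This gives \eqref{cuspcondition}, and Lemma \ref{lem:cusps} applies.
\end{proof}

\subsection{Integral over tori}
Let $A=\R_{>0}^n$ act diagonally on $\R^n$, with measure $d^\times a=\prod da_j/a_j$. Let $A^1$ be the subgroup where $\Nm(a)=1$, with the measure $da$ such that $d^\times(ta)=\frac{dt}{t}da$. For $\delta\in\GL_n(\R)$, substituting $\xi=\delta^Ta^2\delta\overline\omega/y$ shows that the pullback of $\Psi$ by $a\mapsto\delta^Ta^2\delta$ is
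\begin{equation}\label{flat}
2^n\det(\delta)\,\theta(a\delta\Z^n,\phi_{\delta e_1})\,\Nm(a)\,d^\times a .
\end{equation}
Every marked lattice in $F$ can be written as $(\Lambda,v)=(\delta\Z^n,\delta e_1)$. Then $\delta^{-1}U_{\Lambda,v}\delta\subset\Gamma$, and the compact torus $A^1/U_{\Lambda,v}$ defines a cycle $\Zcal_{\Lambda,v}$ in $Y_\Gamma$. If $\Nm(\omega)\neq0$ and $\mathrm{Re}(s)>-1$, we have
\begin{equation}\label{gamma}
y^{-n}\int_A\Nm(a\overline\omega)e^{-\pi\vert a\omega\vert^2/y}\,\Nm(a)^{1+2s}d^\times a=\Big(\frac{\Gamma(1+s)}{2\pi^{1+s}}\Big)^n\frac{y^{ns}}{\Nm(\omega)\vert\Nm(\omega)\vert^{2s}} .
\end{equation}
Unfolding for large $\mathrm{Re}(s)$ and continuing to $s=0$ gives
\begin{equation}\label{period}
\int_{A/U_{\Lambda,v}}\theta(a\Lambda,\phi_v)\,\Nm(a)\,d^\times a=(2\pi)^{-n}E_{\Lambda,v},\qquad \Ecal(\Zcal_{\Lambda,v})=\pm\pi^{-n}\vert\Lambda\vert\,E_{\Lambda,v}.
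\end{equation}
Let $W_F$ be the span of the $E_{\Lambda,v}$ with $\Lambda\subset F$. We have shown that
\begin{equation}\label{sandwich}
W_F\subseteq\im(\Ecal)\subseteq\Hcal^{(n)}\oplus S_n(\Gamma_1(N)).
\end{equation}

\section{Inner product with a cusp form}

Let $d\mu$ be the hyperbolic measure, and let $\langle f,h\rangle$ be the integral of $f\overline hy^nd\mu$ over $\Gamma_1(N)\backslash\HH$, divided by $2$ if $N\leq2$. For $f\in S_n(\Gamma_1(N))$ and a lattice $M$ with a test function $\phi$, we set
\[
\Theta_f(M)=\Theta_f(M,\phi)\coloneqq\langle f,\theta(M,\phi)\rangle,\qquad f^\flat\coloneqq\rho^\ast f,
\]
where $\rho^\ast$ is the adjoint of $\rho$.

\subsection{Decomposition into planes}
Let $m,l\in\R^n$ be linearly independent, and let $D=\vert\Z m+\Z l\vert$. Let $z=z(m,l)$ be the root in $\HH$ of $\vert m\vert^2Z^2+2(m\cdot l)Z+\vert l\vert^2$. Then $\vert m\tau+l\vert^2/y=2D\cosh\mathrm{dist}(\tau,z)$. The mean value property on hyperbolic circles around $z$ gives
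\begin{equation}\label{kernel}
K_f(m,l)\coloneqq\int_\HH f(\tau)\Nm(m\tau+l)e^{-\pi\vert m\tau+l\vert^2/y}d\mu=f(z)\,\Nm(mz+l)\,\frac{e^{-2\pi D}}{D}.
\end{equation}

\begin{lem}\label{lem:planes}
We have $\Theta_f(M)=\sum_P\Theta_f(P)$, where $P$ runs over the planes of $M$. For every lattice $P$ of rank $2$, every test function and every $B>0$, we have
\begin{equation}\label{planebound}
\Theta_f(P)\ll(1+\lambda_2(P))^{-B},\qquad \int_0^\infty\vert\Theta_f(tP)\vert\,t^n\frac{dt}{t}\ll\lambda_2(P)^{-n}\leq\vert P\vert^{-n/2}.
\end{equation}
The constants depend only on $f$, $N$ and $B$.
\end{lem}

\begin{proof}
We unfold along the $\Gamma_1(N)$-orbits of pairs $(m,l)$. An orbit of linearly dependent pairs yields the constant term of $f$ at a cusp, and contributes zero. Hence
\begin{equation}\label{unfold}
\Theta_f(M)=\sum_{(m,l)\ \text{independent}/\Gamma_1(N)}\overline{\phi(m,l)}\,K_f(m,l),
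\end{equation}
which gives the first assertion.

Let $P'=\Z m+\Z l$ have covolume $D$. It is similar to $\Z+\Z z$, so the largest imaginary part in the orbit $\SL_2(\Z)z$ is comparable to $\lambda_2(P')^2/D$. Since $f$ is a cusp form and $\vert mz+l\vert^2=2D\,\im(z)$, formula \eqref{kernel} gives
\[
K_f(m,l)\ll\big(\lambda_2(P')^2/D\big)^{-B/2}D^{n/2-1}e^{-2\pi D}\ll\lambda_2(P')^{-B}e^{-\pi D}.
\]
There are $O(k^2)$ orbits of pairs that span a sublattice of index $k$ in $P$. It follows that $\Theta_f(P)\ll\lambda_2(P)^{-B}$ if $\vert P\vert\geq N^{-2}$. This proves the first bound when $\vert P\vert\geq1$.

If $\vert P\vert<1$, put $\kappa=\lambda_2(P)/\vert P\vert=\lambda_2(P^\ast)$. By \eqref{poisson} and the previous estimate for $N^{-1}P^\ast$, we get $\Theta_f(P)\ll\vert P\vert^{-2}\kappa^{-B-4}$. As $\kappa\geq\max(\lambda_2(P),\vert P\vert^{-1/2})$, the first bound holds in this case too. The second bound follows by integration.
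\end{proof}

\begin{lem}\label{lem:hecke}
Let $P=\Z b_1+\Z b_2$ have rank $2$, and take the test function $\phi_{b_1}$. Then
\[
\int_0^\infty\Theta_f(tP)\,t^n\frac{dt}{t}=\sum_\pm\int_0^\infty K_{f^\flat}(tb_1,\pm tb_2)\,t^n\frac{dt}{t}.
\]
\end{lem}

\begin{proof}
The pairs in \eqref{unfold} are the $(b_1,\pm b_2)\beta$ with $k\geq1$ and $\beta\in\Delta_k/\Gamma_1(N)$. We treat the sign $+$, the other being identical. Let $z=z(b_1,b_2)$, $D=\vert P\vert$ and $\beta'=k\beta^{-1}$. The root attached to $(b_1,b_2)\beta$ is $\beta'z$. If $j$ denotes the automorphy factor, then \eqref{kernel} gives
\[
K_f((b_1,b_2)\beta)=k^{n-1}j(\beta',z)^{-n}f(\beta'z)\,\Nm(b_1z+b_2)\,\frac{e^{-2\pi kD}}{D}.
\]
The sum of $k^{n-1}j(\beta',z)^{-n}f(\beta'z)$ over $\beta$ is $(T_k^\ast f)(z)$, by \cite[Proposition~5.5.2]{DS05}. So the contribution to $\Theta_f(tP)$ is
\[
t^{n-2}D^{-1}\Nm(b_1z+b_2)\,\big(\mathsf T(t^2D)^\ast f\big)(z).
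\]
By \eqref{rho}, its integral against $t^ndt/t$ is unchanged if we replace $\mathsf T(t^2D)^\ast f$ by $e^{-2\pi t^2D}f^\flat$. This replacement turns the expression into $K_{f^\flat}(tb_1,tb_2)$.
\end{proof}

\subsection{Nonvanishing for a single plane}
Let $n\geq3$, let $\alpha$ generate $F$ over $\Q$, and put $L_\alpha=\Z+\Z\alpha$. The quantity $\vert aL_\alpha\vert^2=\sum_{i<j}a_i^2a_j^2(\alpha_i-\alpha_j)^2$ grows exponentially with $\vert\log a\vert$ on $A^1$. By \eqref{planebound}, the integral
\[
I_f(\alpha)\coloneqq\int_A\Theta_f(aL_\alpha,\phi_1)\,\Nm(a)\,d^\times a
\]
converges absolutely.

\begin{prop}\label{prop:nonvanishing}
Let $n\geq3$. If $I_f(\alpha)=0$ for every generator $\alpha$ of $F$, then $f=0$.
\end{prop}

\begin{proof}
Lemma \ref{lem:hecke} and \eqref{gamma} give
\[
(2\pi)^nI_f(\alpha)=\Phi(\alpha)+\Phi(-\alpha),\qquad\Phi(\alpha)\coloneqq\int_\HH\frac{f^\flat(\tau)\,y^n}{\Nm(\overline\tau-\alpha)}\,d\mu .
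\]
To justify the exchange of integrals, note that $f^\flat\ll y^{-n/2}$, and that $y^{n/2}\vert\Nm(\tau-\alpha)\vert^{-1}$ is integrable for $d\mu$ because $n\geq3$ and the $\alpha_j$ are distinct.

The function $u\mapsto\Phi(\alpha+u)$ on $\R$ is continuous and $1$-periodic. Its $k$-th Fourier coefficient is zero for $k\leq0$. For $k\geq1$, integrating over the real part of $\tau$ by residues shows that it equals
\begin{equation}\label{divided}
a_k(f^\flat)\int_\HH\frac{e(k\tau)\,y^n}{\Nm(\overline\tau-\alpha)}d\mu=2i\pi\,\frac{(n-2)!}{(4\pi k)^{n-1}}\,a_k(f^\flat)\sum_{j=1}^n\frac{e(k\alpha_j)}{\prod_{i\neq j}(\alpha_j-\alpha_i)}.
\end{equation}
By hypothesis $\Phi(\alpha+u)+\Phi(-\alpha-u)=0$ for rational $u$, hence for real $u$. The first term has only positive frequencies and the second only negative ones. So \eqref{divided} vanishes for all $k\geq1$ and all generators $\alpha$. Replace $\alpha$ by $\varepsilon\alpha$, with $\varepsilon$ rational and tending to $0$. The divided difference in \eqref{divided} tends to $(2i\pi k)^{n-1}/(n-1)!$, which is nonzero. Thus $f^\flat=0$, and $f=0$ by Lemma \ref{lem:rho}.
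\end{proof}

\section{Degenerating tori}

In this section $n\geq3$ and $r\in\{1,2\}$. We fix a lattice $\Lambda_0\subset F$ of rank $n$ and a primitive sublattice $L$ of rank $r$ such that
\begin{equation}\label{rigid}
\{\beta\in F\ \vert\ \beta L_\Q\subseteq L_\Q\}=\Q .
\end{equation}
This holds if $r=1$ or if $L=L_\alpha$. Let $U\simeq\Z^{n-1}$ be the group of totally positive units that preserve $\Lambda_0$ and act trivially on $\Lambda_0/N\Lambda_0$.

Let $\Pcal$ be the set of primes $p\nmid N$ such that $p$ splits completely in $F$, we have $\Lambda_0\otimes\Z_p=\Ocal_F\otimes\Z_p$, and only the scalars in $\Ocal_F/p$ preserve $L/pL$. By \eqref{rigid}, it contains all but finitely many completely split primes, so it has a density $\varrho>0$. For a product $c$ of distinct primes of $\Pcal$, we put
\[
\Lambda_c\coloneqq L+c\Lambda_0,\qquad U_c\coloneqq U\cap(\Z+c\Ocal_F),\qquad R(c)\coloneqq[U:U_c].
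\]
Then $U_c$ is the stabilizer of $\Lambda_c$ in $U$, and $R(\mathrm{lcm}(c,c'))\leq R(c)R(c')$.

\subsection{Choice of the modulus}
For real $x$, let $\Pi(x)$ be the product of the primes $p\leq x$ in $\Pcal$. From now on, \emph{$c=c(x)$ is a divisor of $\Pi(x)$ that minimizes $R(c)c^{-1/4}$}. Implied constants never depend on $x$.

\begin{lem}\label{lem:modulus}
\begin{enumerate}
\item We have $\log R(\Pi(x))=o(x)$.
\item For every divisor $d$ of $c$ we have $[U_{c/d}:U_c]\leq d^{1/4}$.
\item As $x'\to\infty$ we have $\log\gcd(c(x),\Pi(x'))=\varrho x'+o(x')$, uniformly in $x\geq x'$.
\end{enumerate}
In particular $c\to\infty$ and $R(c)=c^{o(1)}$. Moreover, a given subset of $\Pcal$ of positive density contains a prime factor of $c(x)$ for all large $x$.
\end{lem}

\begin{proof}
We have $R(\Pi(x))\leq\ell^{\,n-1}$, where $\ell=\mathrm{lcm}\{p-1\ \vert\ p\leq x\}$. Now $\log\ell$ is the sum of $\log q$ over the prime powers $q^e$ dividing $\ell$, and these are at most $x$. Fix $J\geq1$. The terms with $e\geq2$ or $q\leq x/J$ contribute $O(x/J)+o(x)$. For each remaining $q$, the number $jq+1$ is prime for some $j\leq J$. By Brun's sieve \cite{HR74} there are $O_J(x/\log^2x)$ such primes $q\leq x$, and they contribute $o(x)$. Since $J$ is arbitrary, this proves (1).

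Part (2) follows from minimality, by comparing $c$ with $c/d$. For (3), let $d=\Pi(x')/\gcd(c,\Pi(x'))$. Minimality gives
\[
R(c)\,d^{1/4}\leq R(cd)\leq R(c)R(\Pi(x')),
\]
so $\log d=o(x')$ by (1). On the other hand $\log\Pi(x')\sim\varrho x'$. The last assertions follow by taking $x'=x$.
\end{proof}

\begin{lem}\label{lem:chevalley}
Let $E\subset F^\times/\Q^\times$ be finitely generated, let $k\geq1$, and let $p_0$ be so large that $E$ can be reduced modulo every prime $p>p_0$. If $x$ is large, then every element of $E$ that is a scalar modulo all primes $p>p_0$ dividing $c$ lies in $E^k$.
\end{lem}

\begin{proof}
Let $K$ be the Galois closure of $F$, which is totally real. The map $\beta\mapsto(\beta_j/\beta_1)_j$ embeds $E$ in a product of copies of a group $G$ of $\Sigma$-units of $K$, for a finite set of places $\Sigma$. We enlarge $p_0$ beyond the primes in $\Sigma$. As $G$ is finitely generated, there is $k'$ such that an element of $E$ with all coordinates in $G^{k'}$ lies in $E^k$. So it suffices to show, for large $x$, that every $\eta\in G$ which is congruent to $1$ modulo the primes in question lies in $G^{k'}$.

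Let $h=4k'$. Consider a class in the finite group $G/G^h$ which is not an $h$-th power in $K(\mu_h)$. By Chebotarev's theorem, there is a set of primes $p\in\Pcal$ of positive density such that this class is not an $h$-th power modulo some prime above $p$. For large $x$, one such $p>p_0$ divides $c$. Therefore $\eta=z^h$ with $z\in K(\mu_h)$.

The abelian group $\mathrm{Gal}(K(\mu_h)/K)$ contains complex conjugation and multiplies $z$ by roots of unity. So $w=z\overline z$ lies in $K$. It satisfies $w^h=\eta^2$, whence $w\in G$ and $\eta=\pm w^{2k'}$. Finally, the primes $p\equiv3\bmod4$ in $\Pcal$ have positive density because $K$ is real. For large $x$, one such $p>p_0$ divides $c$, and this excludes the minus sign.
\end{proof}

\subsection{Excursions into the cusps}
For $u\in U/U_c$, choose independent vectors that realize the first $r$ successive minima of $u\Lambda_c=uL+c\Lambda_0$. Let $M_u$ be the primitive sublattice of rank $r$ of $u\Lambda_c$ that contains them.

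\begin{prop}\label{prop:sum}
Let $W$ be a function on the sublattices of rank $r$ of $\Lambda_0$, with $W(M)\ll\vert M\vert^{-3/2}$. Then
\[
\lim_{x\to\infty}\sum_{u\in U/U_c}W(M_u)=\sum_{u\in U}W(uL).
\]
\end{prop}

\begin{proof}
Let $Y\geq1$ and suppose that $\vert M_u\vert\leq Y$. Let $P$ be the saturation of $M_u$ in $\Lambda_0$, and let $d=\gcd(c,[P:M_u])$. Then $\vert P\vert\leq Y$ and $d\ll Y$. The Pl\"ucker vector of $M_u$ in $\bigwedge^r\Lambda_0$ is congruent modulo $c$ to a multiple of that of $uL$. Hence
\begin{equation}\label{congruence}
P\equiv uL \mod p\qquad\text{for all primes } p\mid c/d .
\end{equation}

\emph{Step 1: the number of $u\in U/U_c$ with $\vert M_u\vert\leq Y$ is $O(Y^{4/3})$.} We may assume that $Y$ is large. Put $x'=3\varrho^{-1}\log Y$. If $x'\geq x$, then already $R(c)\leq R(\Pi(x'))=Y^{o(1)}$. Otherwise $c'=\gcd(c,\Pi(x'))$ has size $Y^{3+o(1)}$, by Lemma \ref{lem:modulus}(3).

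Suppose that two of the classes $u,u'$ agree modulo $U_{c'}$. The $2\times2$ minors formed from the Pl\"ucker vectors of $M_u$ and $M_{u'}$ are then divisible by $c'$ and of size $O(Y^2)$. So they vanish, and $u,u'$ give the same $P$. Thus at most $R(c')=Y^{o(1)}$ lattices $P$ occur. For given $P$ and $d$, the solutions of \eqref{congruence} lie in one coset of $U_{c/d}$, so there are at most $d^{1/4}$ of them in $U/U_c$. Summing over $d\ll Y$ bounds the total by $Y^{5/4+o(1)}$.

\emph{Step 2: for fixed $Y$ and large $x$, if $\vert M_u\vert\leq Y$ then $P=u'L$ for some $u'\in uU_c$.} There are finitely many possibilities for $P$ and $d$, so we may fix them. If the linear system $\beta L_\Q\subseteq P_\Q$ has no nonzero solution $\beta\in F$, then it has none modulo large primes, and \eqref{congruence} fails for large $x$. Otherwise we fix $\beta$ with $\beta L_\Q=P_\Q$. By \eqref{congruence} and the definition of $\Pcal$, the element $\beta/u$ is a scalar modulo all primes $p>p_0$ dividing $c$, where $p_0$ is independent of $x$ and $u$.

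The group $U$ embeds in $F^\times/\Q^\times$. Let $E$ be generated by $U$ and $\beta$. For each fixed $k$, Lemma \ref{lem:chevalley} gives $\beta/u\in E^k$ when $x$ is large. If $\beta\notin U$, there is $k$ with $\beta\notin UE^k$, so this $P$ does not occur for large $x$. We may therefore take $\beta\in U$, and then $E=U$ and $P=\beta L$. With $k=R(d)$ we get $\beta/u\in U_d$, while $\beta/u\in U_{c/d}$ by \eqref{congruence}. So $\beta\in uU_c$.

\emph{Step 3.} Conversely, let $u\in U$ satisfy $\vert uL\vert\leq Y$. There are finitely many such $u$, since $u\mapsto uL$ is injective by \eqref{rigid}. The vectors of $u\Lambda_c$ outside $uL$ have length $\gg c/Y$. Hence $M_u=uL$ for large $x$, and in particular these units are distinct modulo $U_c$. Together with Step 2, this shows that for large $x$ the terms of covolume at most $Y$ are the same in the two sums. The bound of Step 1 therefore holds for the lattices $uL$ as well. The remaining terms of each sum contribute $O(Y^{4/3-3/2})$, and we let $Y\to\infty$.
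\end{proof}

\subsection{A lattice point estimate}
For a lattice $\Lambda$ of rank $n$, a real number $t>0$ and $k\in\{1,2\}$, define
\[
\Sigma_k(\Lambda,t)\coloneqq\sum_{\substack{m,l\in\Lambda\\ \max(\vert m\vert,\vert l\vert)\geq\lambda_{k+1}(\Lambda)}}\big(1+t\max(\vert m\vert,\vert l\vert)\big)^{-4n-8}.
\]

\begin{lem}\label{lem:count}
Let $\Lambda\subset\Lambda_1$ be lattices of rank $n$ with $\Lambda_1/\Lambda\simeq(\Z/c\Z)^{n-k}$, where $c\geq2$. For $c^{-1}\leq t_0\leq1$ we have
\[
\int_{t_0}^\infty\Sigma_k(\Lambda,t)\,t^n\frac{dt}{t}\ll\big(c^{-2}t_0^{\,n-2k-2}+c^{-n/(k+1)}\big)\log c,
\]
with a constant that depends only on $\Lambda_1$.
\end{lem}

\begin{proof}
For $j>k$, the exterior product of $j$ vectors of $\Lambda$ is divisible by $c^{j-k}$ in $\bigwedge^j\Lambda_1$. So the minima of $\Lambda$ satisfy $\lambda_1\cdots\lambda_j\gg c^{j-k}$, and in particular $\lambda_{k+1}\gg c^{1/(k+1)}$. The number of vectors of length at most $Y$ is $\ll\prod_j(1+Y/\lambda_j)$. For $Y\geq\lambda_{k+1}$ this is $\ll c^{-1}Y^{k+1}(1+Y/c)^n$. If $t\geq c^{-1}$, then $1+Y/c\leq1+tY$, and a dyadic summation over $Y$ gives
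\[
\Sigma_k(\Lambda,t)\ll c^{-2}t^{-2k-2}\big(1+tc^{1/(k+1)}\big)^{-2n}.
\]
The lemma follows by integration.
\end{proof}

\subsection{The limit of the periods}
Fix a test function $\phi$ on $\Lambda_0$. It is invariant under $U$, so we can define
\[
I_c\coloneqq\int_{A/U_c}\theta(a\Lambda_c,\phi)\,\Nm(a)\,d^\times a .
\]
Let $L^\perp$ be the lattice of vectors of $\Lambda_0^\ast$ that are orthogonal to $L$.

\begin{prop}\label{prop:limit}
\begin{enumerate}
\item If $r=1$, then $I_c$ converges pointwise on $\HH$ to $\int_A\theta(aL,\phi)\Nm(a)d^\times a$ as $x\to\infty$.
\item If $r=2$ and $f\in S_n(\Gamma_1(N))$, then
\[
\limsup_{x\to\infty}\Big\vert\langle f,I_c\rangle-\int_A\Theta_f(aL,\phi)\Nm(a)d^\times a\Big\vert\leq
\begin{cases}0&\text{if } n\neq4,\\[1mm] \displaystyle\frac{C}{\vert\Lambda_0\vert^{2}}\int_{A^1}\frac{da}{\lambda_2(aL^\perp)^{4}}&\text{if } n=4,\end{cases}
\]
where $C$ depends only on $f$ and $N$.
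\end{enumerate}
\end{prop}

\begin{proof}
If $r=1$, fix $\tau$ and write $\vartheta(M)=\theta(M)(\tau)$. If $r=2$, write $\vartheta(M)=\Theta_f(M)$. Let $\Dcal\subset A^1$ be a relatively compact fundamental domain for $U$, and put
\[
J(M)\coloneqq\int_\Dcal\int_0^\infty\vartheta(taM)\,t^n\frac{dt}{t}\,da .
\]
We have to compare $\sum_{u\in U/U_c}J(u\Lambda_c)$ with $\sum_{u\in U}J(uL)$. For $M$ of rank $r$ we have $J(M)\ll\vert M\vert^{-n/r}$, by scaling if $r=1$ and by \eqref{planebound} if $r=2$. As $n/r\geq3/2$, Proposition \ref{prop:sum} shows that $\sum_{u\in U/U_c}J(M_u)$ tends to $\sum_{u\in U}J(uL)$.

It remains to estimate $J(\Lambda)-J(M_u)$ for $\Lambda=u\Lambda_c$. There are $R(c)=c^{o(1)}$ classes $u$, so an error $O(c^{-1/2}\log c)$ that is uniform in $u$ and in $a\in\Dcal$ is negligible. We split the integral over $t$ at
\[
t_0=c^{-1}\ \text{ if } n>2r,\qquad t_0=c^{-1/2}\ \text{ if } r=2 \text{ and } n\in\{3,4\}.
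\]

\emph{The range $t\geq t_0$.} Every vector of $\Lambda$ outside $M_u$ has length at least $\lambda_{r+1}(\Lambda)$. It follows that
\begin{equation}\label{difference}
\vartheta(ta\Lambda)-\vartheta(taM_u)\ll\Sigma_r(\Lambda,t).
\end{equation}
For $r=1$ this is a termwise bound. For $r=2$ we use Lemma \ref{lem:planes}, and attach to each plane $P\neq M_u$ a basis that realizes its successive minima. By Lemma \ref{lem:count}, the integral of \eqref{difference} over this range is negligible.

\emph{The range $t\leq t_0$.} Here $\vartheta(taM_u)\ll t^{-2}$, termwise if $r=1$ and by \eqref{planebound} if $r=2$. So $M_u$ contributes $O(t_0^{n-2})$, which is negligible. For $\Lambda$ we use \eqref{poisson}. Put
\[
\Lambda'\coloneqq cN^{-1}\Lambda^\ast=N^{-1}(u^{-1}L^\perp+c\Lambda_0^\ast).
\]
This is a sublattice of $N^{-1}\Lambda_0^\ast$ with quotient $(\Z/c\Z)^r$. Since $\vert\Lambda\vert=c^{n-r}\vert\Lambda_0\vert$, the substitution $s=1/(ct)$ gives
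\begin{equation}\label{dualpart}
\int_0^{t_0}\vartheta(ta\Lambda)\,t^n\frac{dt}{t}=\frac{c^{2r-n}}{\vert\Lambda_0\vert^2}\int_{1/(ct_0)}^\infty\vartheta(sa^{-1}\Lambda')\,s^n\frac{ds}{s},
\end{equation}
where $\Lambda'$ carries the dual test function. There are three cases.

If $n>2r$, the last integral is over $s\geq1$. It is $O(1)$ because $\Lambda'$ lies in a fixed lattice. So \eqref{dualpart} is $O(c^{-1})$.

If $(n,r)=(3,2)$, then $\vartheta(sa^{-1}\Lambda')\ll\Sigma_1(\Lambda',s)$ by Lemma \ref{lem:planes}, since every plane $P$ of $\Lambda'$ has $\lambda_2(P)\geq\lambda_2(\Lambda')$. By Lemma \ref{lem:count} with $k=1$, the last integral is $O(c^{-3/2}\log c)$. So \eqref{dualpart} is negligible.

If $(n,r)=(4,2)$, then the pair $(N^{-1}\Lambda_0^\ast,N^{-1}L^\perp)$ satisfies the hypotheses of this section. It has the same $U$ and $\Pcal$, because multiplication by an element of $F$ is self-adjoint, and so we can use the same $c$. Let $M_u'\subset\Lambda'$ be the analogue of $M_u$. By \eqref{difference} and Lemma \ref{lem:count}, we may replace $\Lambda'$ by $M'_u$ in \eqref{dualpart} with negligible error. By \eqref{planebound}, what remains is at most $\vert\Lambda_0\vert^{-2}\lambda_2(a^{-1}M'_u)^{-4}$ times a constant that depends only on $f$ and $N$. We conclude by applying Proposition \ref{prop:sum} to the dual pair, with $W(M)=\int_\Dcal\lambda_2(a^{-1}M)^{-4}da$.
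\end{proof}

\section{Image of the theta lift}

\subsection{The case $n\geq3$}
Eisenstein series are orthogonal to cusp forms. By \eqref{sandwich}, Theorems \ref{thm:image} and \ref{thm:field} for $n\geq3$ therefore follow from the next two propositions.

\begin{prop}
If $n\geq3$, then $\Hcal^{(n)}\subseteq W_F$.
\end{prop}

\begin{proof}
For $L=\Z b$, Proposition \ref{prop:limit}(1) and \eqref{gamma} give
\begin{equation}\label{limitrankone}
\lim_{x\to\infty}I_c=\frac{1}{(2\pi)^n\Nm(b)}\sideset{}{^\prime}\sum_{m,l\in\Z}\frac{\phi(mb,lb)}{(m\tau+l)^n}.
\end{equation}
The space $W_F$ is finite dimensional, so it is closed under pointwise limits. Fix a lattice $\Lambda\subset F$ with basis $b_1,\dots,b_n$. The dual basis $b_1^\ast,\dots,b_n^\ast$ also lies in $F$.

Let $j$ be a unit modulo $N$, and take $\Lambda_0=\Lambda$, $b=b_1$ and $\phi=\phi_v$ with $v=jb_1$. By \eqref{period}, the function $I_c$ is a multiple of $E_{\Lambda_c,v}$. The limit \eqref{limitrankone} is a nonzero multiple of $\Ghat_j^{(n)}$.

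Now let $j$ be any integer, and take $\Lambda_0=N^{-1}\Lambda^\ast$, $b=N^{-1}(jb_1^\ast+b_2^\ast)$ and $\phi=\phat_{b_1}$. We can write $\Lambda_c=N^{-1}\widetilde\Lambda^\ast$, where $\widetilde\Lambda$ contains $\Lambda$ with index prime to $N$. By \eqref{phihat}, the restriction of $\phi$ to $\Lambda_c$ is the dual of the test function $\phi_{b_1}$ on $\widetilde\Lambda$. By \eqref{poisson}, the substitution $a\mapsto a^{-1}$ and \eqref{period}, the function $I_c$ is a multiple of $E_{\widetilde\Lambda,b_1}$. Since $\phi(mb,lb)=N^{-n}e(-jl/N)\mathbf 1_{N\mid m}$, the limit \eqref{limitrankone} is a nonzero multiple of $G_j^{(n)}$.
\end{proof}

\begin{prop}
If $n\geq3$ and $f\in S_n(\Gamma_1(N))$ is orthogonal to $W_F$, then $f=0$.
\end{prop}

\begin{proof}
Let $\alpha$ generate $F$. Take $L=L_\alpha$, any lattice $\Lambda_0$ in which $L$ is primitive, and $\phi=\phi_1$. Then $I_c\in W_F$, so $\langle f,I_c\rangle=0$. If $n\neq4$, Proposition \ref{prop:limit}(2) gives $I_f(\alpha)=0$.

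If $n=4$, extend $1,\alpha$ to a basis $1,\alpha,b_3,b_4$ of $F$. For an integer $k\geq1$, take
\[
\Lambda_0=L\oplus\Z kb_3\oplus\Z k^{-1}b_4,\qquad\text{so that}\quad L^\perp=\Z k^{-1}b_3^\ast\oplus\Z kb_4^\ast .
\]
The quantities $I_f(\alpha)$, $\vert\Lambda_0\vert$ and $\vert aL^\perp\vert=\vert a^{-1}L\vert/\vert\Lambda_0\vert$, for $a\in A^1$, do not depend on $k$. The function $\lambda_2(aL^\perp)^{-4}$ tends to zero pointwise as $k\to\infty$, and it is bounded by the integrable function $\vert aL^\perp\vert^{-2}$. By dominated convergence, Proposition \ref{prop:limit}(2) again gives $I_f(\alpha)=0$.

In all cases, Proposition \ref{prop:nonvanishing} shows that $f=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
Part (1) follows from Theorem \ref{thm:field} and Lemma \ref{lem:cusps}, because every form satisfies \eqref{cuspcondition} when $N$ is $1$ or a prime. The adjoint lift sends $f$ to the class of $\langle f,\Ecal\rangle$. Its period over $\Zcal_{\Lambda,v}$ is a nonzero multiple of $\langle f,E_{\Lambda,v}\rangle$, which gives (2).
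\end{proof}

\subsection{The modular curve}
Let $n=2$. We identify $S$ with $\HH$ by sending $H$ to the root $z\in\HH$ of $(Z,1)H(Z,1)^T$. We first recover the periods over modular caps \cite[Theorem~1.4]{Br26} in our normalization.

\begin{lem}\label{lem:caps}
We have $\Hcal^{(2)}\subseteq\im(\Ecal)$.
\end{lem}

\begin{proof}
After a translation by $\SL_2(\Z)$, we may replace $e_1$ in the definition of $\Psi$ by any vector $v=(v_1,v_2)$ of order $N$ modulo $N$. Consider the closed horocycle given by $H=\delta^T\delta$, where $\delta=\begin{psmallmatrix}1/h&u/h\\0&h\end{psmallmatrix}$ and $0\leq u\leq N$. Its homology class does not depend on $h>0$. At the point $t^2H$ we find
\[
\Psi=2h^{-2}t^2\,\theta_Q(t\delta\Z^2,\phi_v)\,\frac{dt}{t}\wedge du,\qquad Q(w)=w_1^2-w_2^2 .
\]
Let $h\to\infty$. In the integral over $t\geq1$, the terms with $\omega_2\neq0$ are exponentially small. The other terms occur only if $v_2\equiv0$. After the substitution $t\mapsto ht$, their integral over $t$ tends to $\pi^{-2}\Ghat^{(2)}_{v_1}du$.

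By \eqref{poisson}, the integral over $t\leq1$ equals the integral over $t\geq1$ for $N^{-1}\delta^{-T}\Z^2$ and $\phat_v$. Now only the terms with $\omega_1=0$ survive, and by \eqref{phihat} their integral tends to $-\pi^{-2}G^{(2)}_{v_2}du$. So the period is a nonzero multiple of $G^{(2)}_{v_2}-\mathbf 1_{v_2\equiv0}\,\Ghat^{(2)}_{v_1}$. These forms span $\Hcal^{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image} for $n=2$]
Let $f$ be a cusp form, and let $\delta\in\SL_2(\R)$ have columns $b_1,b_2$. The matrices $\delta^Ta^2\delta$ with $a=(e^s,e^{-s})$ trace out the geodesic $z=\delta^{-1}(ie^{-2s})$, along which $dz=-2\Nm(b_1z+b_2)ds$. By \eqref{flat}, Lemma \ref{lem:hecke} and \eqref{kernel}, the restriction of $\langle f,\Ecal\rangle$ to this geodesic is a fixed nonzero multiple of
\[
\Big(f^\flat(z)\Nm(b_1z+b_2)+f^\flat(-\overline z)\overline{\Nm(b_1z+b_2)}\Big)ds .
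\]
All geodesics arise in this way. Hence $\langle f,\Ecal\rangle$ is a nonzero multiple of $f^\flat(z)dz+f^\flat(-\overline z)d\overline z$. By the Eichler-Shimura isomorphism, all its periods vanish if and only if $f^\flat=0$. So the cusp forms orthogonal to $\im(\Ecal)$ form the kernel of $\rho^\ast$, and the cuspidal projection of $\im(\Ecal)$ is the image of $\rho$. We conclude by \eqref{sandwich} and Lemmas \ref{lem:rho} and \ref{lem:caps}.
\end{proof}

Let $F$ be real quadratic. If the eigenvalues of a hyperbolic matrix $\gamma\in\Gamma_1(N)$ are totally positive units of $F$, then its homology class $[\gamma]$ is a multiple of a cycle $\Zcal_{\Lambda,v}$ with $\Lambda\subset F$. So Theorem \ref{thm:field} for $n=2$ follows from Theorem \ref{thm:image} and the next lemma. Its proof moves a given matrix into $F$ by unipotent matrices, in the spirit of \cite{AY21}. The replacement of $a$ by a power of $a$ is borrowed from \cite{MRS18}.

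\begin{lem}
The classes of these matrices span $H_1(Y_1(N);\C)$.
\end{lem}

\begin{proof}
Let $V$ be their span, and put $T=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $T'=\begin{psmallmatrix}1&0\\N&1\end{psmallmatrix}$. Fix a unit $\epsilon\neq1$ that is the square of a totally positive unit and is congruent to $1$ modulo $N$. Let $\gamma\in\Gamma_1(N)$ have first column $(a,Nb)$. If
\begin{equation}\label{trace}
\tr(\gamma)\equiv\epsilon^k+\epsilon^{-k}\mod Nb
\end{equation}
for some $k\geq1$, then $T^j\gamma$ has eigenvalue $\epsilon^k$ for some $j$, and $[\gamma]+j[T]\in V$. Taking $\gamma=T'$ and $k=1,2$ shows that $[T],[T']\in V$. So it is enough to reach \eqref{trace} by multiplying $\gamma$ on the left by powers of $T$ and $T'$. These operations change $a$ modulo $Nb$, and $b$ modulo $a$.

First arrange that $b\leq-2$. Let $\varphi$ be the order of $(\Z/Nb\Z)^\times$, and let $m=4N\varphi D_F$, where $D_F$ is the discriminant of $F$. Choose an invertible class modulo $4Nb$ that lifts $a$ modulo $Nb$. By Dirichlet's theorem, it contains both large primes and negatives of large primes. Since $b<0$, the symbol $\big(\frac{b}{\vert a\vert}\big)$ has opposite signs in the two cases. We may thus assume that $a=\pm p$ for a prime $p\nmid m$, and that $(-1)^{(a-1)/2}\big(\frac bp\big)=1$.

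Choose $j$ with $b^{p-1}\not\equiv1\bmod p^j$, and a prime $q$ with $q\equiv b\bmod p^j$ and $q\equiv-1\bmod m$. The closure of $q^\Z$ in $\Z_p^\times$ contains $1+p^j\Z_p$, hence it contains $b$. The prime $q$ splits in $F$, so we can embed $F$ in $\Q_q$. By quadratic reciprocity, $a$ is a square in $\Z_q^\times$. The closure of $\epsilon^\Z$ has finite index $h$ in the group of squares of $\Z_q^\times$. This index is prime to $\varphi$, because $q$ and $(q-1)/2$ are.

Take a positive multiple $t$ of $h$ with $t\equiv1\bmod\varphi$, so that $a^t\equiv a\bmod Nb$. Then take $s\geq1$ with $q^s\equiv b\bmod p^t$. We can pass from $(a,Nb)$ to $(a^t,Nb)$, and then to $(a^t,Nq^s)$. Finally $a^t\equiv\epsilon^k\bmod q^s$ for some $k\geq1$. The trace of the resulting matrix is congruent to $\epsilon^k+\epsilon^{-k}$ modulo $q^s$ and modulo $N$, which is \eqref{trace}.
\end{proof}

\begin{thebibliography}{BCG20}

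\bibitem[AY21]{AY21} A.~Ash and D.~Yasaki, \emph{Steinberg homology, modular forms, and real quadratic fields}, J. Number Theory (2021); arXiv:2006.01257.

\bibitem[BCG20]{BCG20} N.~Bergeron, P.~Charollois and L.~E.~Garcia, \emph{Transgressions of the Euler class and Eisenstein cohomology of $\GL_N(\Z)$}, Jpn. J. Math. 15 (2020).

\bibitem[BL22]{BL22} G.~Bogo and Y.~Li, \emph{Span of restriction of Hilbert theta functions}, arXiv:2207.10922.

\bibitem[BG01]{BG01} L.~A.~Borisov and P.~E.~Gunnells, \emph{Toric modular forms and nonvanishing of $L$-functions}, J. Reine Angew. Math. 539 (2001).

\bibitem[BG03]{BG03} L.~A.~Borisov and P.~E.~Gunnells, \emph{Toric modular forms of higher weight}, J. Reine Angew. Math. 560 (2003).

\bibitem[Br24]{Br24} R.~Branchereau, \emph{Eisenstein classes and generating series of modular symbols in $\SL_N$}, arXiv:2411.08690.

\bibitem[Br26]{Br26} R.~Branchereau, \emph{Theta correspondence and the Borisov-Gunnells relations}, arXiv:2602.01473.

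\bibitem[Ch51]{Ch51} C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan 3 (1951).

\bibitem[DPV21]{DPV21} H.~Darmon, A.~Pozzi and J.~Vonk, \emph{Diagonal restrictions of $p$-adic Eisenstein families}, Math. Ann. 379 (2021).

\bibitem[DS05]{DS05} F.~Diamond and J.~Shurman, \emph{A first course in modular forms}, Graduate Texts in Mathematics 228, Springer, 2005.

\bibitem[HR74]{HR74} H.~Halberstam and H.-E.~Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem[JS76]{JS76} H.~Jacquet and J.~A.~Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976).

\bibitem[Li17]{Li17} Y.~Li, \emph{Restriction of coherent Hilbert Eisenstein series}, Math. Ann. 368 (2017).

\bibitem[MRS18]{MRS18} A.~V.~Morgan, A.~S.~Rapinchuk and B.~Sury, \emph{Bounded generation of $\SL_2$ over rings of $S$-integers with infinitely many units}, Algebra Number Theory 12 (2018).

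\bibitem[Ro89]{Ro89} D.~E.~Rohrlich, \emph{Nonvanishing of $L$-functions for $\GL(2)$}, Invent. Math. 97 (1989).

\bibitem[Ya05]{Ya05} T.~Yang, \emph{CM number fields and modular forms}, Pure Appl. Math. Q. 1 (2005).

\end{thebibliography}
\end{document}
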